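\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainth}{Main Theorem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MdR}{M_{\mathrm{dR}}}
\newcommand{\MH}{M_{\mathrm{H}}}
\newcommand{\CH}{C^{\mathrm{H}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
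\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Nilpotent Connections on a General Rank Two Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pham and Pauly asked which components of the rank two de Rham nilpotent cone of a curve in characteristic $p$ dominate the moduli space of bundles. They also made a conjecture equivalent to the dominance of the components indexed by theta characteristics. We prove the conjecture and answer the question, for every curve of genus at least two and every odd $p$. We also express the degree of each component in terms of the degree of the generalized Verschiebung, and show that these degrees do not depend on the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>2$. Write $F\colon X\to X'$ for the relative Frobenius, $K$ and $K'$ for the canonical bundles of $X$ and $X'$, and
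\[
\gamma\coloneqq g-1,\qquad n\coloneqq 3g-3 .
\]
A \emph{flat bundle} will mean a rank two bundle $V$ on $X$ with trivial determinant, together with a connection $\nabla$ that induces the trivial connection on $\det V$. The stable flat bundles whose $p$-curvature $\psi$ is nilpotent form the \emph{de Rham nilpotent cone}.

The components of this cone are distinguished by the kernel of $\psi$. The locus $\psi=0$ is a component $C_0$, whose points are the Frobenius pullbacks of stable bundles on $X'$. If $\psi\neq 0$, then $\ker\psi=F^*L$ for a line bundle $L$ on $X'$ of degree $-j$, where $1\le j\le\gamma$. Let $C_j$ be the closure of this locus. It is irreducible for $j<\gamma$, while $C_\gamma$ has one component $C_\theta$ for each of the $4^g$ theta characteristics $\theta=L^{-1}$ of $X'$.

All of these components have dimension $n$, as does the moduli space $M$ of stable rank two bundles on $X$ with trivial determinant. Forgetting the connection gives a map to $M$ on the locus where $V$ is stable. We set
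\[
N_j\coloneqq \deg\left(C_j\dashrightarrow M\right),
\]
where a component that does not dominate $M$ contributes $0$. Thus $N_j$ counts, with multiplicity, the nilpotent connections of type $j$ on a general bundle. Pham and Pauly raised the following two problems.

\begin{question}[{\cite[Question 7.3]{PP}}]\label{question}
Which components of the de Rham nilpotent cone dominate $M$?
\end{question}

\begin{conjecture}[{\cite[Conjecture 7.1]{PP}}]\label{conj}
The component $C_\theta$ dominates $M$ for every theta characteristic $\theta$.
\end{conjecture}

We have stated the conjecture in the equivalent form given by \cite[Proposition 7.2]{PP}, where $C_\theta$ is written $C_{g,\theta}$. The indexing of the components used here is our own.

Most earlier work concerns $C_0$. The map $C_0\dashrightarrow M$ is the \emph{generalized Verschiebung} $W\mapsto F^*W$. For a general curve of genus two, Osserman \cite{Oss} and Lange--Pauly \cite{LP08} proved that $N_0=(p^3+2p)/3$. In higher genus, Hoshi--Wakabayashi \cite{HW} bounded $N_0$ from above, and its value for a general curve has since been shown to be a polynomial in $p$; see \cite{Zha} and the references there. The cone as a whole was studied by Laszlo--Pauly \cite{LP01}. Its intersection with the space of indigenous bundles is central to Mochizuki's work \cite{Moc}.

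For $j\ge1$ there is a visible obstruction to dominance. A general bundle has no line subbundle of degree greater than $-\gamma/2$, and $F^*L$ has degree $-pj$. We show that there is no other obstruction.

\begin{mainth}
Let $1\le j\le g-1$. A component of $C_j$ dominates $M$ if and only if
\[
2pj\geq g-1 .
\]
In particular, Conjecture \ref{conj} holds for every curve of genus $g\ge 2$ in odd characteristic.
\end{mainth}

The Main Theorem comes from a formula for the degrees. There is a unique polynomial $A(x)$, depending only on $g$ and $p$, such that
\begin{equation}\label{defA}
A(\cos\alpha)=p^{\gamma}\sum_{l=0}^{p-1}\left(\frac{\sin(\alpha/2)}{\sin\big((\alpha+2\pi l)/2p\big)}\right)^{2\gamma}.
\end{equation}
We write $[x^i]f$ for the coefficient of $x^i$ in $f$.

\begin{theorem}\label{formula}
For $1\le j\le\gamma$, we have
\[
N_j=2^{2j+1}\,[x^{2\gamma-2j}]\,\Big((1+x)^{\gamma}\big(A(x)-N_0\big)\Big).
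\]
Each $C_\theta$ has degree $(A(0)-N_0)/2$ over $M$, and
\begin{equation}\label{sumrule}
2^{n}N_0+\sum_{j=1}^{\gamma}4^{\gamma-j}N_j=(2p)^{n}.
\end{equation}
\end{theorem}

The formula takes $N_0$ as an input, and we do not recompute that number. By the next result, its value for a general curve applies to every curve, ordinary or not.

\begin{theorem}\label{constant}
The degrees $N_0,\ldots,N_\gamma$ are the same for all smooth projective curves of genus $g$ over $k$.
\end{theorem}

\noindent{\bf Sketch of the proof.}
Fix a general bundle $V$ and an integer $d\ge 1$. We count pairs consisting of a connection $\nabla$ on $V$ and a nonzero horizontal map $F^*L\to V$ with $\deg L=-d$. The existence of such a map forces $\psi$ to be nilpotent. The $p$-curvature has degree $p$ as a function of $\nabla$, but the equation for a horizontal map is linear in $\nabla$. It has no solutions at infinity, since $V$ is very stable. The Thom--Porteous formula therefore gives the total count.

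Each nilpotent connection contributes a multiplicity that depends only on $d$ and on its component. We transfer the computation of this multiplicity to Higgs bundles, where a torus action is available. Letting $d$ vary gives $\gamma$ independent linear relations among $N_0,\dots,N_\gamma$, and these are equivalent to the formula in Theorem \ref{formula}. It then remains to show that $A(x)-N_0$ has positive coefficients. For the constant term we use the Hoshi--Wakabayashi bound.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{prelim} recalls the two nilpotent cones and the equivalence relating them. Section \ref{count} contains the global count, and Section \ref{mult} computes the local multiplicities. Section \ref{poly} studies the polynomial $A$. Theorem \ref{formula} and the Main Theorem are proved in Section \ref{main}. Section \ref{vary} proves Theorem \ref{constant} and gives examples. Appendix \ref{app} proves the bound on $N_0$ in the generality that we need.

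\section{Preliminaries}\label{prelim}

\noindent{\bf Conventions:}
The degree of a generically finite map includes its inseparable degree. A Frobenius pullback $F^*W$ always carries its canonical connection. We use the intersection theory of \cite{Ful} and its equivariant version \cite{EG}.

\subsection{Flat Bundles and Higgs Bundles}
The $p$-curvature of a flat bundle is a horizontal traceless map $\psi\colon V\to V\otimes F^*K'$. It is nilpotent exactly when $\det\psi=0$. By Cartier descent, $F^*$ is an equivalence between bundles on $X'$ and bundles on $X$ with a connection of $p$-curvature zero \cite[Theorem 5.1]{Kat70}.

A \emph{Higgs bundle} will mean a rank two bundle $W$ on $X'$ with trivial determinant, together with a traceless map $\phi\colon W\to W\otimes K'$. A flat bundle or Higgs bundle is \emph{stable} if all its invariant line subbundles have negative degree.

Let $\MdR$ and $\MH$ be the moduli spaces of stable flat bundles and of stable Higgs bundles \cite{Lan}. Since $p$ is odd, a stable object has no nonzero traceless endomorphism. It follows that both spaces are smooth of dimension $2n$ and carry universal families \'etale locally.

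For $V\in M$, we have $H^1(\End_0V\otimes K)=0$. Hence the connections that make $V$ a flat bundle form an affine space $\Conn(V)$ under $H^0(\End_0V\otimes K)$, of dimension $n$. These spaces are the fibers of a smooth morphism from an open subset of $\MdR$ onto $M$.

\subsection{The Nilpotent Cones}\label{cones}
For $1\le j\le\gamma$, set
\[
\Sigma_j\coloneqq\{(L,D)\in\Pic^{-j}(X')\times\Sym^{2\gamma-2j}X' \mid L^2\otimes K'\simeq\cO(D)\}.
\]
This is an \'etale cover of the symmetric product, pulled back from multiplication by $2$ on the Jacobian. It is irreducible if $j<\gamma$ and consists of $4^g$ points if $j=\gamma$.

Suppose that $(V,\nabla)$ is stable and $\psi$ is nilpotent and nonzero. The kernel of $\psi$ is a horizontal line subbundle with zero $p$-curvature, so we get an extension of connections
\[
0\to F^*L\to V\to F^*L^{-1}\to 0 .
\]
The map $\psi$ descends to a nonzero section $\beta\in H^0(L^2\otimes K')$. Stability and the existence of $\beta$ give $\deg L=-j$ with $1\le j\le\gamma$.

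Such extensions are classified by the middle term of the exact sequence
\[
0\to H^1(L^2)\to H^1_{\mathrm{dR}}(X,F^*L^2)\to H^0(L^2\otimes K')\to 0
\]
given by the Cartier isomorphism. The last map sends an extension to $\beta$, up to sign \cite{Kat72}. An extension with $\beta\ne0$ is stable, since $F^*L$ is its only horizontal line subbundle.

The flat bundles of type $j$ are thus parameterized bijectively by an affine bundle over $\Sigma_j$ with fibers of dimension $h^1(L^2)=2j+\gamma$. The total dimension is $n$. This gives the list of components in the introduction.

The same description applies to the cone $\{\det\phi=0\}\subset\MH$, as in \cite{Hit}. Here $L=\ker\phi$, and the extensions are classified by $H^1(L^2)\oplus H^0(L^2\otimes K')$. We write $\CH_0=\{\phi=0\}$, and $\CH_j$ for the closure of the locus of type $j$.

\subsection{Very Stable Bundles}
A stable bundle is \emph{very stable} if it has no nonzero nilpotent Higgs field. A general stable bundle is very stable \cite{Lau}. In our setting this follows from Section \ref{cones}. Indeed, for $j\geq1$ the locus of type $j$ has dimension $n$, and its nonempty fibers over stable bundles have positive dimension because $\phi$ can be scaled. The same argument applies on $X$.

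\subsection{Chern Classes on the Picard Variety}
Fix a point $x_0\in X'$. Let $J=\Pic^d(X')$, and let $\cP$ be the Poincar\'e bundle on $X'\times J$ that is trivial along $\{x_0\}\times J$. Write $\vartheta$ for the theta class, so that $\int_J\vartheta^g=g!$.

For a bundle $E$ of rank $r$ on $X'$, let $R(E)$ be the class in $K$-theory of the derived pushforward of $E\otimes\cP$ to $J$. Grothendieck--Riemann--Roch gives $\operatorname{ch}R(E)=\chi(E)+rd-r\vartheta$ modulo numerical equivalence. Hence $c(R(E))=e^{-r\vartheta}$, and for a line bundle $\ell$ with $c_1(\ell)=h$,
\begin{equation}\label{chern}
c\big(R(E)\otimes\ell\big)=(1+h)^{\chi(E)+rd}\exp\left(\frac{-r\vartheta}{1+h}\right).
\end{equation}

\subsection{Splitting Differential Operators}\label{split}
We recall a construction from nonabelian Hodge theory in characteristic $p$ \cite{BB,OV,Gro}. Let $\cD$ be the sheaf of crystalline differential operators on $X$. Then $F_*\cD$ is an Azumaya algebra over the cotangent space of $X'$. Its center acts on a connection through the $p$-curvature, and its restriction to the zero section is $\End(F_*\cO_X)$ \cite[Section 2.2]{BMR}.

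The obstructions to extending this splitting to successive infinitesimal neighborhoods lie in $H^2(X',K'^{-m})=0$. We may therefore fix a splitting module $\cS$ on the formal neighborhood of the zero section that extends $F_*\cO_X$.

Let $S$ be a $k$-scheme. Tensoring with $\cS$ gives an exact equivalence $(W,\phi)\mapsto(V,\nabla)$ from quasicoherent sheaves on $X'\times S$ with a nilpotent Higgs field to quasicoherent sheaves on $X\times S$ with a relative connection of nilpotent $p$-curvature. It has the following properties.
\begin{enumerate}
\item It sends $(W,0)$ to $F^*W$. It commutes with base change and with twisting by line bundles on $X'\times S$.
\item The pair $(V,\psi)$ is locally isomorphic to $F^*(W,\phi)$. In particular, the equivalence matches bundles of the same rank, and the trace and determinant of $\psi$ are the pullbacks of those of $\phi$.
\end{enumerate}
For (2), consider the commutative subalgebra of $F_*\cD$ generated by $F_*\cO_X$ and the center. The module $\cS$ is invertible over this subalgebra along the zero section, and so it is invertible on the formal neighborhood.

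\section{Counting Horizontal Maps}\label{count}

\subsection{The Scheme of Horizontal Maps}
We treat flat bundles and Higgs bundles together. Each gives an $\cO_{X'}$-linear map $\delta\colon\cA\to\cB$, namely
\[
F_*\nabla\colon F_*V\to F_*(V\otimes K)\qquad\text{or}\qquad \phi\colon W\to W\otimes K' .
\]
In both cases $\rk\cA=\rk\cB$ and $\chi(\cB)-\chi(\cA)=4\gamma$. Call a map $L\to\cA$ \emph{horizontal} if $\delta$ kills it. In the first case this is the same as a map of connections $F^*L\to V$.

Fix $d\geq1$ and a family of stable objects over a smooth quasiprojective variety $S$. Consider the derived pushforward of $[\cA\to\cB]\otimes\cP$ to $S\times J$. On each fiber, its $H^2$ is Serre dual to the space of horizontal maps from a line bundle of degree $d$. This space vanishes by stability. The pushforward is therefore represented by a complex of vector bundles $E_0\to E_1$ with $\rk E_1-\rk E_0=4\gamma$.

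Let $\PP(E_0)$ be the bundle of lines in $E_0$, and let
\[
Z_d\subset\PP(E_0)
\]
be the zero scheme of $\cO(-1)\to E_1$. For an $S$-scheme $S'$, a point of $Z_d(S')$ is an isomorphism class of pairs consisting of a line bundle $\cL$ on $X'\times S'$ of relative degree $-d$ and a horizontal map $\cL\to\cA_{S'}$ that is nonzero on every fiber. The line bundle $\cO(-1)$ is the restriction of $\cL$ to $\{x_0\}\times S'$. We set $\xi=c_1(\cO(1))$.

A horizontal map is killed by $\psi$, respectively by $\phi$. It is part of a basis on an open set that is dense in every fiber. Thus $Z_d\to S$ factors through the subscheme where $\det\psi$, respectively $\det\phi$, vanishes. We call this the \emph{nilpotent subscheme} of $S$.

The localized top Chern class of $E_1(1)$ is a class $[Z_d]^{\mathrm{vir}}$ on $Z_d$ of dimension
\[
\dim S+g-1-4\gamma=\dim S-n .
\]
Its pushforward to $S\times J$ is $c_{4\gamma+1}(E_1-E_0)$ by the Thom--Porteous formula \cite[Sections 14.1 and 14.4]{Ful}.

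\subsection{Local Multiplicities}
Suppose that $\dim S=n$ and that $s\in S$ is an isolated point of the nilpotent subscheme. Let $Z_{d,s}$ be the open and closed subscheme of $Z_d$ supported over $s$. It is projective. We define $\mu_d(S,s)$ to be the degree of the part of $[Z_d]^{\mathrm{vir}}$ on $Z_{d,s}$.

For a closed subscheme $Z$ of a smooth variety $P$, the class $c_F(Z)\coloneqq c(T_P)\cap s(Z,P)$ depends only on $Z$ \cite[Example 4.2.6]{Ful}. The following lemma is a case of Siebert's formula \cite{Sie}.

\begin{lemma}\label{intrinsic}
We have
\[
\mu_d(S,s)=\int (1+\xi)^{4\gamma}\cap c_F(Z_{d,s}).
\]
In particular, $\mu_d(S,s)$ depends only on the scheme $Z_{d,s}$ and the class $\xi$.
\end{lemma}

\begin{proof}
Put $Z=Z_{d,s}$ and $P=\PP(E_0)$. By \cite[Proposition 6.1]{Ful}, $\mu_d(S,s)$ is the degree of $c(E_1(1))\cap s(Z,P)$. The tangent bundle of $S\times J$ is trivial near $\{s\}\times J$, so $c(T_P)=c(E_0(1))$ on $Z$. Hence
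\[
\mu_d(S,s)=\int c\big((E_1-E_0)\otimes\cO(1)\big)\cap c_F(Z).
\]
On $\{s\}\times J$, the class $E_1-E_0=R(\cB)-R(\cA)$ has rank $4\gamma$. Its Chern classes of positive degree are numerically trivial, because $\rk\cA=\rk\cB$. By the projection formula, we may replace the first factor by $(1+\xi)^{4\gamma}$.
\end{proof}

For a component $C$ of the nilpotent cone, let $i_s(S,C)$ be the intersection multiplicity at $s$ of $C$ with the classifying map of the family. It is a positive integer if $s$ maps into $C$, and it is zero otherwise.

\begin{lemma}\label{linear}
There are integers $m_d(C)$, one for each component $C$ of the nilpotent cone, such that for all $(S,s)$ as above,
\[
\mu_d(S,s)=\sum_C m_d(C)\,i_s(S,C).
\]
\end{lemma}

\begin{proof}
Let $U$ be an \'etale chart of the moduli space that carries a universal family. Push $[Z_d]^{\mathrm{vir}}$ forward to the nilpotent subscheme of $U$. This gives a class of dimension $n$ on a scheme of pure dimension $n$, and hence an integral combination of its components.

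The classifying map of $S$ lifts to such a chart \'etale locally at $s$. Localized top Chern classes and proper pushforward commute with refined Gysin pullback \cite[Theorem 6.2 and Proposition 14.1]{Ful}. This gives the formula, with coefficients attached to components in $U$.

In particular, each coefficient equals $\mu_d$ of any transverse slice at a smooth point of the reduced cone on that component. By Lemma \ref{intrinsic}, it depends only on the image of the component in the moduli space.
\end{proof}

\subsection{The Global Count}
For an integer $q\geq1$, set
\[
P_q(d)\coloneqq q^{g}\binom{qd+\gamma-1}{2\gamma-1}.
\]

\begin{proposition}\label{global}
For every $d\geq1$, we have
\[
\sum_C m_d(C)\deg(C\dashrightarrow M)=P_{2p}(d),
\]
where $C$ runs over the components of the de Rham nilpotent cone.
\end{proposition}

\begin{proof}
Let $V\in M$ be general. Then $V$ is very stable, and $\Conn(V)$ meets each $C$ in finitely many points, with total multiplicity $\deg(C\dashrightarrow M)$. By Lemma \ref{linear}, the left-hand side equals $\sum_s\mu_d(\Conn(V),s)$.

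Choose $\nabla_0\in\Conn(V)$, and compactify $\Conn(V)$ to
\[
T\coloneqq\PP\big(k\oplus H^0(\End_0V\otimes K)\big)\simeq\PP^n .
\]
The operators $\lambda\nabla_0+\varphi$, for $[\lambda:\varphi]\in T$, give a linear map
\[
\delta\colon F_*V\longrightarrow F_*(V\otimes K)\otimes\cO_T(1)
\]
on $X'\times T$. Since $V$ is stable and $d\geq1$, we have $H^1(V\otimes K\otimes F^*L^{-1})=0$ whenever $\deg L=-d$. So the construction of $E_0\to E_1$ and of $Z_d$ extends over $T$.

The scheme $Z_d$ has no points over the hyperplane $\lambda=0$. Indeed, at such a point $\varphi$ would be a nonzero traceless Higgs field with nonzero kernel. It would then be nilpotent, which is impossible since $V$ is very stable. As $\dim (T\times J)=4\gamma+1$, we obtain
\[
\sum_s\mu_d(\Conn(V),s)=\int_{T\times J}c(E_1-E_0).
\]

Let $h=c_1(\cO_T(1))$. The bundles $F_*V$ and $F_*(V\otimes K)$ have rank $2p$ and Euler characteristics $-2\gamma$ and $2\gamma$. By \eqref{chern},
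\[
c(E_1-E_0)=(1+h)^{2pd+2\gamma}\exp\left(\frac{2p\,h\vartheta}{1+h}\right).
\]
Integrating over $J$ gives $(2ph)^g(1+h)^{2pd+\gamma-1}$. Since $n-g=2\gamma-1$, the coefficient of $h^n$ is $P_{2p}(d)$.
\end{proof}

\section{Multiplicities along the Components}\label{mult}

In this section we compute the integers $m_d(C)$. The answer is stated in terms of the power series
\[
u\coloneqq\frac{z}{(1-z)^2},\qquad v\coloneqq\frac{(1+z)^2}{(1-z)^2}=1+4u,\qquad \Phi_q\coloneqq\sum_{d\geq1}P_q(d)z^d .
\]

\subsection{The Case of Higgs Bundles}

\begin{proposition}\label{zero}
We have $\sum_{d\ge1}m_d(\CH_0)z^d=\Phi_2$.
\end{proposition}

\begin{proof}
Let $W$ be a general stable bundle on $X'$, and let $S=H^0(\End_0W\otimes K')$. The only nilpotent member of this family is $\phi=0$. At that point the family meets $\CH_0$ transversely and meets no other component. Thus $m_d(\CH_0)=\mu_d(S,0)$.

Now repeat the computation in Proposition \ref{global} on $T=\PP(k\oplus S)$, with $\delta=\phi$ at the point $[\lambda:\phi]$. Again $Z_d$ has no points over $\lambda=0$. The bundles $W$ and $W\otimes K'$ have rank $2$ and Euler characteristics $-2\gamma$ and $2\gamma$. The result is therefore $P_2(d)$.
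\end{proof}

For the other components we use Hecke modifications of the Hitchin section. These are the very stable upward flows of Hausel--Hitchin \cite{HH}. We construct them directly.

\begin{proposition}\label{higgs}
If $1\le j\le\gamma$ and $C$ is a component of $\CH_j$, then
\[
\sum_{d\geq1}m_d(C)z^d=u^jv^{\gamma-j}.
\]
\end{proposition}

\begin{proof}
Set $i=2\gamma-2j$. Choose $(L,D)$ in the component of $\Sigma_j$ that corresponds to $C$, with $D$ reduced. Let
\[
S\coloneqq\{(\omega,y)\in H^0(K'^2)\times H^0(K'|_D)\mid y^2=\omega|_D\}.
\]
Since $i<2\gamma$, the restriction map $H^0(K'^2)\to H^0(K'^2|_D)$ is onto. Let $\Gm$ act with weight $1$ on $y$ and weight $2$ on $\omega$. A linear splitting of the restriction map identifies $S$ with $\Af^n$, with $i$ weights equal to $1$ and $n-i$ weights equal to $2$.

Give $\cO\oplus K'^{-1}$ the Higgs field $(a,b)\mapsto(\omega b,a)$. The surjection
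\[
\cO\oplus K'^{-1}\to\cO_D,\qquad (a,b)\mapsto a+by,
\]
intertwines this field with multiplication by $y$, so its kernel is invariant. Let $W$ be the tensor product of the kernel with $L\otimes K'$. Then $\det W\simeq L^2\otimes K'(-D)$ is trivial, and we have a family of Higgs bundles over $S$.

Let $\tau$ be the weight one character of $\Gm$. We let $\Gm$ act on $\cO$ and on $\cO_D$ by $\tau$, and trivially on $K'^{-1}$. Then $W$ is equivariant, and so is $\phi\colon W\to W\otimes K'\otimes\tau$. At the origin,
\begin{equation}\label{origin}
W_0=(L^{-1}\otimes\tau)\oplus L,
\end{equation}
and the Higgs field $\phi_0$ is a map $L^{-1}\to L\otimes K'$ with divisor $D$. This Higgs bundle is stable and lies on $C$. Since stability is open and $\Gm$ contracts $S$ to the origin, every member of the family is stable. Since $\det\phi=-\omega$, the origin is the only nilpotent member.

\medskip
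\noindent{\bf Claim 1:} The only component of the cone through $(W_0,\phi_0)$ is $C$.

The point is not on $\CH_0$, since $\phi_0\neq0$. Suppose it is the limit of a family of type $l\geq1$ over a discrete valuation ring. Identify $\End_0W$ with $\Sym^2W$. On the generic fiber we have $\phi=\beta\sigma^2$, where $\sigma\colon L_1\to W$ is the kernel of $\phi$ and $\beta$ is a section of $L_1^2\otimes K'$.

Extend $L_1$ over the special fiber, and rescale $\sigma$ so that it has a nonzero limit $\sigma_0$. Since $\phi$ extends, so does $\beta$, and $\phi_0=\beta_0\sigma_0^2$. The zeros of $\phi_0$ are simple, so $\sigma_0$ vanishes nowhere. Hence $L_1$ specializes to $L$ and $l=j$. When $j=\gamma$, the theta characteristics also agree. This proves the claim.

\medskip
\noindent{\bf Claim 2:} We have $\sum_{d\ge1}\mu_d(S,0)z^d=u^jv^{\gamma-j}$.

Choose the complex $E_0\to E_1$ equivariantly, and set $t=c_1(\tau)$. The scheme $Z_d$ is projective and supported over the origin. So the equivariant pushforward of $[Z_d]^{\mathrm{vir}}$ to $S$ is
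\[
\mu_d(S,0)\,[0]=\mu_d(S,0)\,2^{n-i}t^n\in A^*_{\Gm}(S)=\mathbb{Z}[t].
\]
This pushforward is also $\int_J c_{4\gamma+1}(E_1-E_0)$, which can be computed after restriction to $\{0\}\times J$. There \eqref{origin} gives
\[
E_1-E_0=R(L^{-1}\otimes K')\,\tau^2+R(L\otimes K')\,\tau-R(L^{-1})\,\tau-R(L).
\]
By \eqref{chern}, the total Chern class of this element is
\[
(1+t)^{i}(1+2t)^{d+j+\gamma}\exp\left(\frac{2t\vartheta}{1+2t}\right).
\]
Its integral over $J$ is $(2t)^g(1+t)^i(1+2t)^{d+j-1}$. Taking the coefficient of $t^n$ and substituting $h=2t$, we find
\[
\mu_d(S,0)=[h^{2\gamma-1}]\Big((2+h)^i(1+h)^{d+j-1}\Big)=\sum_{a=0}^{i}\binom{i}{a}\binom{d-j-a+2\gamma-1}{2\gamma-1}.
\]
The second equality comes from writing $2+h=1+(1+h)$. The last sum is the coefficient of $z^d$ in $z^j(1+z)^i/(1-z)^{2\gamma}=u^jv^{\gamma-j}$. This proves the claim.

\medskip
By Claim 1 and Lemma \ref{linear}, we have $\mu_d(S,0)=i_0(S,C)\,m_d(C)$ for all $d$. Claim 2 gives $\mu_j(S,0)=1$. Since $i_0(S,C)$ is a positive integer and $m_j(C)$ is an integer, $i_0(S,C)=1$. The proposition follows.
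\end{proof}

\subsection{The Case of Flat Bundles}

\begin{proposition}\label{transfer}
Let $0\le j\le\gamma$, and let $C$ be a component of $C_j$. There is a component $C'$ of $\CH_j$ such that $m_d(C)=m_d(C')$ for all $d\geq1$.
\end{proposition}

\begin{proof}
Let $b=(V,\nabla)$ be a general point of $C$. It is a smooth point of the reduced cone. Let $b'=(W,\phi)$ correspond to $b$ under the equivalence of Section \ref{split}. If $j=0$, then $W$ is the Cartier descent of $V$ and $\phi=0$. If $j\geq1$, then $(W,\phi)$ is an extension of $(L^{-1},0)$ by $(L,0)$ with $\phi\neq0$. In both cases $b'$ is a stable Higgs bundle of type $j$.

We first identify the completions of $\MdR$ at $b$ and of $\MH$ at $b'$. A deformation of $b$ over an Artinian local ring has nilpotent $p$-curvature. It therefore corresponds to a deformation of $(W,\phi)$ with traceless Higgs field. The determinant of the deformed bundle is a deformation of $\cO_{X'}$. Since $p$ is odd, there is a unique twist by a deformation of $\cO_{X'}$ that makes this determinant trivial.

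Conversely, a deformation of $b'$ gives a connection with traceless $p$-curvature. Its determinant has $p$-curvature zero, so it is the Frobenius pullback of a deformation of $\cO_{X'}$. Again a unique twist makes the determinant trivial. By property (1) of Section \ref{split}, these two constructions are mutually inverse. We obtain an isomorphism
\[
\widehat{\cO}_{\MdR,b}\simeq\widehat{\cO}_{\MH,b'} .
\]
By property (2), it identifies the ideals of the nilpotent subschemes. In particular, the reduced Higgs cone is smooth at $b'$. The unique component $C'$ through $b'$ is a component of $\CH_j$.

Choose functions $f_1,\ldots,f_n$ near $b$ that cut out a slice $S$ transverse to $C$. Together with the ideal of the nilpotent subscheme, they generate an ideal of finite colength. Approximate their images in $\widehat{\cO}_{\MH,b'}$ by algebraic functions, to an order high enough that this ideal is unchanged. The approximations cut out a slice $S'$ transverse to $C'$ at $b'$.

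The nilpotent subschemes of $S$ at $b$ and of $S'$ at $b'$ are now the same Artinian scheme. Over it, the two families correspond under Section \ref{split}, up to a twist by a line bundle that is trivial on the closed fiber. By property (1), the equivalence matches horizontal maps from line bundles after any base change. Hence $Z_{d,b}\simeq Z_{d,b'}$, compatibly with $\xi$. Lemmas \ref{intrinsic} and \ref{linear} give
\[
m_d(C)=\mu_d(S,b)=\mu_d(S',b')=m_d(C').\qedhere
\]
\end{proof}

Combining Propositions \ref{global}, \ref{zero}, \ref{higgs} and \ref{transfer}, we arrive at the identity
\begin{equation}\label{key}
\Phi_{2p}=N_0\,\Phi_2+\sum_{j=1}^{\gamma}N_j\,u^jv^{\gamma-j}.
\end{equation}

\section{The Polynomial \texorpdfstring{$A$}{A}}\label{poly}

The series $\Phi_1$ is $u^\gamma$. Extracting every $q$-th coefficient gives
\begin{equation}\label{roots}
\Phi_q(z^q)=q^{\gamma}\sum_{\zeta^q=1}u(\zeta z)^{\gamma},\qquad
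\Phi_{2q}(z^2)=2^{\gamma}\big(\Phi_q(z)+\Phi_q(-z)\big).
\end{equation}
We set $j_0\coloneqq\lceil\gamma/p\rceil$.

\begin{lemma}\label{positive}
We have $\Phi_p=\sum_{j=j_0}^{\gamma}a_j\,u^jv^{\gamma-j}$ with every $a_j>0$.
\end{lemma}

\begin{proof}
Up to a positive constant,
\[
P_p(d)=d\prod_{l=1}^{\gamma-1}\big(d^2-(l/p)^2\big).
\]
The factor $d$ and the factors with $p\mid l$ multiply to a positive multiple of $\binom{d+j_0-1}{2j_0-1}$, whose generating series is $u^{j_0}$. Let $\partial=z\,\frac{\mathrm{d}}{\mathrm{d}z}$. Then a positive multiple of $\Phi_p$ is obtained from $u^{j_0}$ by applying $\gamma-j_0$ operators of the form $\partial^2-c^2$, with $0<c<j_0$.

Put $w=(1+z)/(1-z)$, so that $w^2=v$, $\partial u=uw$ and $\partial w=2u$. Using these rules and the relation $v-4u=1$, we find
\begin{align*}
(\partial^2-c^2)(u^jv^m)={}&(j^2-c^2)\,u^jv^{m+1}+(8jm+2j+4m+4c^2)\,u^{j+1}v^m\\
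&+8m(2m-1)\,u^{j+2}v^{m-1}.
\end{align*}
For integers $j\geq j_0$ and $m\geq0$, the first two coefficients are positive. The third is nonnegative and vanishes when $m=0$.

By induction, applying $e$ of the operators to $u^{j_0}$ gives a combination of the monomials $u^jv^{j_0+e-j}$, for $j_0\le j\le j_0+e$, with all coefficients positive. Take $e=\gamma-j_0$.
\end{proof}

\begin{proposition}\label{propA}
Set $x=(z+z^{-1})/2$. There is a polynomial $A$ such that $\Phi_p=u^{\gamma}A(x)$. It satisfies \eqref{defA} and has degree $\gamma-j_0$. All its coefficients in degrees $0,\ldots,\gamma-j_0$ are positive.
\end{proposition}

\begin{proof}
We have $v/u=2+2x$. By Lemma \ref{positive}, we may take
\[
A(x)=\sum_{j=j_0}^{\gamma}a_j(2+2x)^{\gamma-j},
\]
which has the stated degree and signs. Equation \eqref{defA} follows from the first identity in \eqref{roots}, read as an identity of rational functions, and from $u(e^{\sqrt{-1}\,\alpha})=-1/(4\sin^2(\alpha/2))$.
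\end{proof}

\section{Proof of the Main Theorem}\label{main}

\begin{proof}[Proof of Theorem \ref{formula}]
Set $B(x)=A(x)-N_0$, so that $\Phi_p-N_0\Phi_1=u^\gamma B(x)$. Evaluate \eqref{key} at $z^2$, and apply the second identity in \eqref{roots} with $q=p$ and with $q=1$. This gives
\[
\sum_{j=1}^{\gamma}N_j\,u(z^2)^jv(z^2)^{\gamma-j}=2^{\gamma}\big(u(z)^{\gamma}B(x)+u(-z)^{\gamma}B(-x)\big).
\]
We have $u(\pm z)=2(1\pm x)\,u(z^2)$ and $v(z^2)=4x^2\,u(z^2)$. Dividing by $u(z^2)^\gamma$, we obtain
\begin{equation}\label{even}
\sum_{j=1}^{\gamma}N_j\,(2x)^{2\gamma-2j}=4^{\gamma}\big((1+x)^{\gamma}B(x)+(1-x)^{\gamma}B(-x)\big).
\end{equation}
Comparing coefficients gives the formula for $N_j$. Letting $\alpha\to0$ in \eqref{defA} gives $A(1)=p^{n}$, so setting $x=1$ in \eqref{even} gives \eqref{sumrule}.

Finally, let $\eta$ run over the $2$-torsion line bundles on $X'$. Twisting by $F^*\eta$ permutes the components $C_\theta$ transitively and induces automorphisms of $M$. Hence each $C_\theta$ has degree $N_\gamma/4^g=B(0)/2$.
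\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{strict} below shows that $N_0<A(0)$. Together with Proposition \ref{propA}, this shows that $B=A-N_0$ has degree $\gamma-j_0$ and positive coefficients in all degrees from $0$ to $\gamma-j_0$. Thus $[x^i]\big((1+x)^\gamma B(x)\big)$ is positive for $0\le i\le 2\gamma-j_0$ and is zero for larger $i$.

By Theorem \ref{formula}, we have $N_j>0$ if and only if $2j\geq j_0$. This is equivalent to $2pj\geq\gamma$. For $j<\gamma$ the variety $C_j$ is irreducible, and for $j=\gamma$ all its components have the same degree. So the criterion holds for each component.
\end{proof}

It remains to prove the inequality used above.

\begin{proposition}\label{strict}
We have $N_0<A(0)$.
\end{proposition}

\begin{proof}
First suppose that $g=2$. Then $\Phi_p=p^3u$, so $A=p^3$. The moduli spaces of semistable bundles with trivial determinant on $X'$ and $X$ are both $\PP^3$. The Verschiebung is defined by forms of degree $p$, and these have a common zero for every curve \cite{LP08}. Three general members of the linear system meet outside the base locus in $N_0$ points, counted with multiplicity. The base locus makes a positive contribution to their intersection number \cite[Section 12.3]{Ful}. Hence $N_0<p^3$.

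Now suppose that $\gamma\geq2$, and put $\epsilon=\pi/2p$. Keeping only the term $l=0$ in \eqref{defA} at $\alpha=\pi/2$, and using $p\geq3$, we get
\[
A(0)\geq\frac{p^\gamma}{(2\sin^2(\epsilon/2))^{\gamma}}
=\frac{p^{\gamma}(1+\cos\epsilon)^{\gamma}}{\sin^{2\gamma}\epsilon}
\geq\Big(1+\frac{\sqrt3}{2}\Big)^2\frac{p^{\gamma}}{\sin^{2\gamma}\epsilon}
>3.4\,\frac{p^{\gamma}}{\sin^{2\gamma}\epsilon}.
\]
For $2\le l\le p$ we have $\sin(l\epsilon)\geq l/p$, and so $\sin\epsilon/\sin(l\epsilon)\le\pi/2l<1$. Proposition \ref{bound} and the symmetry $l\mapsto 2p-l$ give
\[
N_0\le 2p^{\gamma}\sum_{l=1}^{p}\frac{1}{\sin^{2\gamma}(l\epsilon)}
\le\frac{2p^{\gamma}}{\sin^{2\gamma}\epsilon}\left(1+\sum_{l\geq2}\Big(\frac{\pi}{2l}\Big)^4\right)
<3.1\,\frac{p^{\gamma}}{\sin^{2\gamma}\epsilon}.
\]
The last step uses $\frac{\pi^4}{16}\big(\frac{\pi^4}{90}-1\big)<0.51$.
\end{proof}

\section{Varying the Curve}\label{vary}

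\subsection{Proof of Theorem \ref{constant}}
The moduli space of curves of genus $g$ is irreducible \cite{DM}. So any two curves of genus $g$ are fibers of a smooth family over a smooth irreducible curve $Y$. After a finite base change, we may assume that the family has a section and that all theta characteristics of its Frobenius twist are defined over $Y$.

Let $N_j(y)$ be the degrees for the fiber over a closed point $y$, and let $\overline N_j$ be those for the geometric generic fiber. Both collections satisfy \eqref{sumrule}, whose coefficients are positive. It is therefore enough to show that $N_j(y)\le\overline N_j$ for $0\le j\le\gamma$.

Let $M_Y\to Y$ be the relative moduli space of stable bundles. It is smooth with irreducible fibers. Let $C$ be a component of the cone over $y$ that dominates $M_y$. The variety that parameterizes $C$ in Section \ref{cones} is a fiber of a smooth $Y$-scheme with geometrically irreducible fibers, obtained by making the same construction in the family. For $j=0$, we use the relative moduli space of stable bundles on the Frobenius twist.

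Let $\cC$ be the closure of the image of this scheme in the relative moduli space of connections on stable bundles. It is an integral variety of dimension $n+1$. Its geometric generic fiber is an open part of the corresponding component of the generic cone, and its fiber over $y$ contains the generic point of $C$.

The closure of the image of $\cC\to M_Y$ is irreducible, contains $M_y$ and dominates $Y$. Hence this map is dominant and generically finite. The local ring of $M_Y$ along $M_y$ is a discrete valuation ring. Choose a valuation ring of $k(\cC)$ that dominates the local ring of $\cC$ along $C$. It extends this discrete valuation ring, and its residue field contains $k(C)$. The residue degree of an extension of valuations is at most the degree of the field extension, so
\[
[k(C):k(M_y)]\le[k(\cC):k(M_Y)].
\]
Summing over the components of $C_j$ gives $N_j(y)\le\overline N_j$. \qed

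\subsection{Examples}
When $g=2$, we have $A=p^3$. Theorem \ref{constant} and \cite{Oss,LP08} give $N_0=(p^3+2p)/3$ for every curve. Each of the sixteen components $C_\theta$ therefore has degree $(p^3-p)/3$.

When $g=3$, we have $A(x)=\frac{p^4}{3}\big(2p^2+1+(p^2-1)x\big)$, and so
\[
N_1=8\left(\frac{p^4(4p^2-1)}{3}-N_0\right),\qquad
N_2=32\left(\frac{p^4(2p^2+1)}{3}-N_0\right).
\]

The smallest genus for which some $C_j$ with $j\geq1$ fails to dominate is $g=8$, where this happens for $p=3$ and $j=1$. In the boundary case $2pj=g-1$, the coefficient of $z^j$ in \eqref{key} gives $N_j=(2p)^g$. This is the product of two familiar numbers. A general bundle has $2^g$ line subbundles of degree $-\gamma/2$, and Frobenius pullback has degree $p^g$ on the Jacobian.

\appendix

\section{A Bound for the Degree of the Verschiebung}\label{app}

The following bound is due to Hoshi and Wakabayashi \cite{HW}. Since we use it for all curves and all odd $p$, we include a proof.

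\begin{proposition}\label{bound}
We have
\[
N_0\le p^{\gamma}\sum_{l=1}^{2p-1}\sin^{-2\gamma}\left(\frac{\pi l}{2p}\right).
\]
\end{proposition}

We use the rank two case of Holla's count of maximal subbundles \cite{Hol}. Let $E$ be a general stable bundle of rank $r>2$ on a curve of genus $g$ in characteristic zero. Suppose that the Quot scheme of rank two subsheaves of $E$ of a given degree has expected dimension zero. Then it is finite and reduced, and its length is
\begin{equation}\label{holla}
\pm\frac{r^{2\gamma}}{2}\sum_{\rho_1\neq\rho_2}\frac{(\rho_1\rho_2)^{e}}{(\rho_1-\rho_2)^{2\gamma}}.
\end{equation}
Here $(\rho_1,\rho_2)$ runs over ordered pairs of distinct $r$-th roots of unity. The sign and the integer $e$ are determined by $r$, $g$ and $\deg E$, and their values will not matter.

\begin{proof}[Proof of Proposition \ref{bound}]
We may assume that $N_0>0$. Consider the moduli spaces of stable rank two bundles of degree zero on $X'$ and $X$, with no condition on the determinant. Each is covered, with degree $4^g$, by the product of the fixed determinant moduli space and the Jacobian. Frobenius pullback has degree $p^g$ on the Jacobian, so it has degree $p^gN_0$ between these moduli spaces.

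Let $V$ be a general stable bundle of rank two and degree zero on $X$. The bundle $E=F_*V$ has rank $2p$ and degree $2(p-1)\gamma$. Let $Q$ be the Quot scheme of subsheaves $W\subset E$ of rank two and degree zero. Its expected dimension is
\[
\chi(W^\vee\otimes E/W)=4(p-1)\gamma-2(2p-2)\gamma=0 .
\]

Let $Q^\circ\subset Q$ be the open subscheme where the adjoint map $F^*W\to V$ is an isomorphism. Such a $W$ is stable, and $Q^\circ$ is the fiber over $V$ of Frobenius pullback on the moduli stacks of stable bundles. Both stacks are $\Gm$-gerbes over their moduli spaces, and pullback is the identity on scalar automorphisms. So $Q^\circ$ is also the fiber of the map of moduli spaces. It is thus finite of length $p^gN_0$.

Lift $X'$ to the Witt vectors of $k$. The stack of bundles on the lift with the rank and degree of $E$ is smooth over the Witt vectors, with geometrically irreducible fibers. Choose an irreducible smooth chart $U$ of this stack and a point of $U$ representing $E$.

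Near each point of $Q^\circ$, the relative Quot scheme is quasi-finite over $U$. Since the expected dimension is zero, it is locally cut out in a smooth $U$-scheme by as many equations as the relative dimension. It is therefore flat over $U$ at these points. After henselizing $U$, the scheme $Q^\circ$ extends to an open and closed subscheme that is finite and flat over the base.

The length of $Q^\circ$ is thus at most that of the geometric generic fiber, which is \eqref{holla} with $r=2p$. Taking absolute values term by term, we get
\[
p^gN_0\le\frac{(2p)^{2\gamma}}{2}\cdot 2p\sum_{l=1}^{2p-1}\left(2\sin\frac{\pi l}{2p}\right)^{-2\gamma}
=p^{2\gamma+1}\sum_{l=1}^{2p-1}\sin^{-2\gamma}\left(\frac{\pi l}{2p}\right).
\]
Dividing by $p^g$ gives the result.
\end{proof}

\begin{thebibliography}{BMR08}

\bibitem[BB07]{BB}
R.~Bezrukavnikov and A.~Braverman.
\emph{Geometric Langlands correspondence for $D$-modules in prime characteristic: the $GL(n)$ case}.
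Pure Appl. Math. Q. \textbf{3} (2007), 153--179.

\bibitem[BMR08]{BMR}
R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin.
\emph{Localization of modules for a semisimple Lie algebra in prime characteristic}.
Ann. of Math. (2) \textbf{167} (2008), 945--991.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford.
\emph{The irreducibility of the space of curves of given genus}.
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham.
\emph{Equivariant intersection theory}.
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[Ful98]{Ful}
W.~Fulton.
\emph{Intersection theory}. Second edition.
Springer-Verlag, Berlin, 1998.

\bibitem[Gro16]{Gro}
M.~Groechenig.
\emph{Moduli of flat connections in positive characteristic}.
Math. Res. Lett. \textbf{23} (2016), 989--1047.

\bibitem[HH22]{HH}
T.~Hausel and N.~Hitchin.
\emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}.
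Invent. Math. \textbf{228} (2022), 893--989.

\bibitem[Hit87]{Hit}
N.~Hitchin.
\emph{The self-duality equations on a Riemann surface}.
Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem[Hol04]{Hol}
Y.~I.~Holla.
\emph{Counting maximal subbundles via Gromov--Witten invariants}.
Math. Ann. \textbf{328} (2004), 121--133.

\bibitem[HW]{HW}
Y.~Hoshi and Y.~Wakabayashi.
\emph{An upper bound on the generic degree of the generalized Verschiebung for rank two stable bundles}.
Preprint.

\bibitem[Kat70]{Kat70}
N.~Katz.
\emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}.
Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Kat72]{Kat72}
N.~Katz.
\emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}.
Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[LP08]{LP08}
H.~Lange and C.~Pauly.
\emph{On Frobenius-destabilized rank-2 vector bundles over curves}.
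Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem[Lan14]{Lan}
A.~Langer.
\emph{Semistable modules over Lie algebroids in positive characteristic}.
Doc. Math. \textbf{19} (2014), 509--540.

\bibitem[LP01]{LP01}
Y.~Laszlo and C.~Pauly.
\emph{On the Hitchin morphism in positive characteristic}.
Int. Math. Res. Not. (2001), 129--143.

\bibitem[Lau88]{Lau}
G.~Laumon.
\emph{Un analogue global du c\^one nilpotent}.
Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem[Moc99]{Moc}
S.~Mochizuki.
\emph{Foundations of $p$-adic Teichm\"uller theory}.
AMS/IP Stud. Adv. Math., 11. Amer. Math. Soc., Providence, RI, 1999.

\bibitem[OV07]{OV}
A.~Ogus and V.~Vologodsky.
\emph{Nonabelian Hodge theory in characteristic $p$}.
Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem[Oss06]{Oss}
B.~Osserman.
\emph{The generalized Verschiebung map for curves of genus 2}.
Math. Ann. \textbf{336} (2006), 963--986.

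\bibitem[PP26]{PP}
T.~T.~Pham and C.~Pauly.
\emph{Nonabelian Hodge theory in positive characteristic for rank-2 vector bundles over curves}.
\texttt{arXiv:2611.15312}.

\bibitem[Sie04]{Sie}
B.~Siebert.
\emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}.
In \emph{Frobenius manifolds}, Aspects Math., E36, 341--358. Vieweg, Wiesbaden, 2004.

\bibitem[Zha26]{Zha}
S.~Zhang.
\emph{Polynomiality of the generalized Verschiebung degree}.
\texttt{arXiv:2606.26070}.

\end{thebibliography}
\end{document}
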